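\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\BA}{\mathbb A}
\newcommand{\BP}{\mathbb P}
\newcommand{\CA}{\mathcal A}
\newcommand{\CF}{\mathcal F}
\newcommand{\CK}{\mathcal K}
\newcommand{\CO}{\mathcal O}
\newcommand{\CP}{\mathcal P}
\newcommand{\CR}{\mathcal R}
\newcommand{\CT}{\mathcal T}
\newcommand{\FX}{\mathfrak X}
\newcommand{\RH}{\mathrm H}
\newcommand{\RZ}{\mathrm Z}
\newcommand{\ri}{\mathrm i}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Eis}{\mathrm{Eis}}

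\newtheorem{thm}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[An analogue of Deligne's conjecture in dynamics]{On an analogue of Deligne's conjecture for algebraic dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Partial Hecke L-values are sums over heteroclinic orbits on a torus or an abelian variety. We prove rationality and a Galois reciprocity law for such sums on arbitrary smooth varieties, including K3 surfaces, and evaluate them for a family of H\'enon maps.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Deligne's conjecture \cite{De79} predicts that a critical L-value, divided by a period, lies in a specified field and transforms in a specified way under $\Aut(\C)$. For algebraic Hecke characters it is now a theorem. This paper shows that the rationality behind it does not depend on a group law. A partial Hecke L-value is a sum over the intersections of a stable and an unstable manifold, for a group of units acting on a torus or an abelian variety. We prove rationality and reciprocity for the same sum when the variety and the automorphisms are nonlinear.

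Let $k$ be a subfield of $\C$. Let $X$ be a smooth, geometrically connected, quasi-projective variety over $k$ of dimension $n+1\geq 2$, and let $\Gamma\cong\Z^n$ act on $X$ by $k$-automorphisms. A \emph{saddle datum} consists of characters
\[
\lambda=(\lambda_1,\dots,\lambda_n):\Gamma\to(k^\times)^n,\qquad \mu:\Gamma\to k^\times,
\]
and holomorphic immersions $\varphi:\C^n\to X(\C)$ and $\psi:\C\to X(\C)$, subject to the following conditions.
\begin{itemize}
\item[(S1)] $\gamma\varphi(u)=\varphi(\lambda(\gamma)u)$ and $\gamma\psi(s)=\psi(\mu(\gamma)s)$ for all $\gamma\in\Gamma$.
\item[(S2)] $\log|\lambda|$ maps $\Gamma$ isomorphically onto a lattice in $\R^n$.
\item[(S3)] The fixed points $p:=\varphi(0)$ and $q:=\psi(0)$, and the Taylor series of $\varphi$ and $\psi$ at $0$, are defined over $k$.
\item[(S4)] The set $\Lambda:=\{(u,s)\in(\C^\times)^n\times\C^\times:\varphi(u)=\psi(s)\}$ is discrete.
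\end{itemize}
The case $p=q$ is allowed. The elements of $\Gamma\backslash\Lambda$ are the heteroclinic orbits, called homoclinic when $p=q$. Write $m(u,s)$ for the intersection multiplicity of $\varphi$ and $\psi$ at $(u,s)\in\Lambda$. For a weight $(a,b)\in\Z_{>0}^n\times\Z_{>0}$, put $u^a:=\prod_i u_i^{a_i}$. We call the weight \emph{critical} if
\begin{itemize}
\item[(C1)] $\lambda^a\mu^b$ is the trivial character;
\item[(C2)] $b$ exceeds the order of growth $\varrho(\psi)$ of the entire curve $\psi$;
\item[(C3)] for some $\gamma\in\Gamma$, the number $\mu(\gamma)^b$ is not an eigenvalue of $\gamma^*$ on $\Gr^1_F\RH^*_c(X(\C),\C)$.
\end{itemize}
If (C1) holds, then $(ja,jb)$ is critical for all large $j$ (Lemma \ref{lem:order}). The \emph{heteroclinic zeta value} of a critical weight is
\[
\RZ(a,b):=\sum_{(u,s)\in\Gamma\backslash\Lambda}\frac{m(u,s)}{u^as^b}.
\]

When $X$ is a torus or a CM abelian variety and $\Gamma$ is a group of units, $\Lambda$ consists of the nonzero points in a coset of the period lattice. Then $\RZ(a,b)$ is a partial Hecke L-value divided by its period; see Section \ref{sec:hecke}. Deligne's conjecture for Hecke characters is due to Siegel and Klingen for totally real fields \cite{Si37,Kl62}, and to Blasius for CM fields \cite{Bl86}. Kufner \cite{Ku24} deduced the general case from the work of Kings and Sprang \cite{KS25}. Jin, Liu and Sun \cite{JLS25} gave a second proof by carrying out the plan of Harder and Schappacher \cite{HS85}, in which a rational Eisenstein class is integrated over a torus of units. Their paper is our starting point. All these proofs rest on the lattice structure of $\Lambda$, which is absent in general.

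Our main theorem is the following.

\begin{thm}\label{main}
Let $(a,b)$ be a critical weight of a saddle datum over $k$. Then $\RZ(a,b)$ converges absolutely, and
\[
\RZ(a,b)\in k.
\]
Let $\sigma\in\Aut(\C)$. Suppose that the $\sigma$-conjugates of $X,\lambda,\mu$ and of the Taylor series of $\varphi,\psi$ belong to a saddle datum for which $(a,b)$ is critical. Then its zeta value ${}^\sigma\RZ(a,b)$ satisfies
\begin{equation}\label{reciprocity}
\sigma(\RZ(a,b))=\sgn\left(\frac{\det[\log|\sigma\lambda_i(\gamma_j)|]}{\det[\log|\lambda_i(\gamma_j)|]}\right)\cdot{}^\sigma\RZ(a,b),
\end{equation}
where $\gamma_1,\dots,\gamma_n$ is any basis of $\Gamma$.
\end{thm}

Neither transversality nor uniform hyperbolicity is assumed. For surfaces the hypotheses simplify. Write $d(f)$ for the dynamical degree of an automorphism $f$.

\begin{thm}\label{surfaces}
Let $X$ be a smooth projective surface or the affine plane over $k$, and let $f$ be a $k$-automorphism of $X$ with saddle fixed points $p,q\in X(k)$. Assume that the unstable multiplier $\lambda$ of $p$ and the stable multiplier $\mu$ of $q$ lie in $k$. Let $\varphi$ and $\psi$ be the linearizing parametrizations of the unstable curve of $p$ and the stable curve of $q$, with $\varphi'(0)$ and $\psi'(0)$ defined over $k$. Assume that $\psi$ does not extend to $\BP^1$, which is automatic for the affine plane. If
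\[
\lambda^a\mu^b=1\qquad\text{and}\qquad|\lambda|^a>d(f),
\]
then $\RZ(a,b)$ converges absolutely and lies in $k$.
\end{thm}

An automorphism of a projective K3 surface multiplies the holomorphic $2$-form by a root of unity. So after passing to an iterate, the relation $\lambda\mu=1$ holds at every saddle periodic point $p=q$. For such a point, Theorem \ref{surfaces} says that the numbers $us$ attached to the homoclinic orbits are the zeros of a Weierstrass product of finite order whose Taylor coefficients lie in $k$.

The proof also computes the values. Let $P\in\C[x]$ have degree at least $2$, with $P(0)=0$ and $P'(0)=\lambda+\lambda^{-1}$, where $|\lambda|>1$. The orbits of the H\'enon map $(x,y)\mapsto(y,P(y)-x)$ that are homoclinic to the origin are the nonzero solutions, up to shift, of
\begin{equation}\label{recurrence}
x_{i+1}+x_{i-1}=P(x_i),\qquad \lim_{i\to\pm\infty}x_i=0.
\end{equation}
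There are infinitely many \cite[Section 9]{BLS93}. Each solution satisfies $x_i\sim u\lambda^{i}$ as $i\to-\infty$ and $x_i\sim s\lambda^{-i}$ as $i\to+\infty$. Let $A(u)=u+\cdots$ be the power series with $A(\lambda u)+A(u/\lambda)=P(A(u))$.

\begin{thm}\label{henon}
If $|\lambda|^j>\deg P$, then $\sum m(u,s)(us)^{-j}$, taken over the homoclinic orbits, is the coefficient of $(us)^{j-1}$ in
\begin{equation}\label{kernel}
\frac{\lambda^{-1}A'(u)A'(s/\lambda)-\lambda A'(\lambda u)A'(s)}{(A(u)-A(s))\,(A(\lambda u)-A(s/\lambda))}\in\C((u))[[s]].
\end{equation}
In particular, for $P(x)=(\lambda+\lambda^{-1})x+x^2$ and $|\lambda|>2$,
\begin{equation}\label{quadratic}
\sum\frac{m(u,s)}{us}=\frac{\lambda^2}{(\lambda+1)(\lambda^3-1)}.
\end{equation}
\end{thm}

We know of no earlier result of this kind for nonlinear maps, but several are related. In dimension one, power sums of the zeros of a Poincar\'e function can be read off from its Taylor series, as Euler did for the sine; see \cite{DGV08}. Exact sum rules for \emph{periodic} orbits of H\'enon maps appear in \cite{CHRV98}. Dang and Rivi\`ere \cite{DR24} proved that certain Poincar\'e series of negatively curved surfaces take rational values at $0$, by identifying these values with linking numbers, and they compared this with the Siegel--Klingen theorem.

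The proof of Theorem \ref{main} has two ingredients. The first is an integral formula for $\RZ(a,b)$, obtained by value distribution theory in the style of Bott and Chern \cite{BC65}. Even convergence needs an argument, since finite order does not bound the number of common zeros of entire functions \cite{CS72}. The second is an equivariant coherent cohomology class. We define it by a localization sequence, as Kings and Sprang \cite{KS25} do for abelian schemes; see \cite{BHYY23} for tori. The new point is that this algebraic class is represented by the stable curve itself, weighted by $s^{-b}$. The two are identified by separating eigenvalues, as in the Manin--Drinfeld argument.

Theorem \ref{main} is an analogue of Deligne's conjecture and gives no new case of that conjecture for motives. For Hecke characters it recovers only parallel weights in the range of absolute convergence. The nonlinear examples that we treat are surfaces.

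\section{Saddle data and critical weights}

\subsection{The order of growth}

Embed $X$ in a projective space, with Fubini--Study form $\omega$. Put
\[
T_\psi(R):=\int_0^R\frac{dr}{r}\int_{|s|\leq r}\psi^*\omega,\qquad \varrho(\psi):=\limsup_{R\to\infty}\frac{\log T_\psi(R)}{\log R}.
\]

\begin{lem}\label{lem:order}
The order $\varrho(\psi)$ is independent of the embedding. If \emph{(C1)} holds, then $\varrho(\psi)$ is finite and $(ja,jb)$ is critical for all large $j$.
\end{lem}

\begin{proof}
A morphism $g$ from $X$ to a projective space is given near $q$ by forms of some degree $e$ that do not all vanish at $q$. Jensen's formula gives $T_{g\circ\psi}\leq eT_\psi+O(1)$. This proves the first assertion.

By (S2) and (C1) there is $\gamma$ with $|\mu(\gamma)|>1$. Taking $g=\gamma$ gives
\begin{equation}\label{growth}
T_\psi(|\mu(\gamma)|R)\leq eT_\psi(R)+O(1),\qquad\text{and hence}\qquad \varrho(\psi)\leq\frac{\log e}{\log|\mu(\gamma)|}.
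\end{equation}
So (C2) holds for large $j$, and (C3) holds for large $j$ with the same $\gamma$.
\end{proof}

It follows that for any Hermitian form $\omega$ on any smooth projective compactification of $X$, and any $\varepsilon>0$,
\begin{equation}\label{area}
\int_{|s|\leq R}\psi^*\omega\ll R^{\varrho(\psi)+\varepsilon}\qquad(R\geq1).
\end{equation}

\begin{lem}\label{lem:avoid}
If \emph{(S1)} and \emph{(S2)} hold, then $\varphi(u)\neq q$ for all $u\neq0$.
\end{lem}

\begin{proof}
Choose $\gamma$ with $|\lambda_i(\gamma)|<1$ for all $i$. If $\varphi(u)=q$, then $\varphi(\lambda(\gamma)^ju)=q$ for all $j$. Since $\varphi$ is injective near $0$, this forces $u=0$.
\end{proof}

\subsection{Surfaces}

\begin{prp}
Theorem \ref{main} implies Theorem \ref{surfaces}.
\end{prp}

\begin{proof}
Take $\Gamma=f^\Z$. The maps $\varphi$ and $\psi$ are injective immersions satisfying (S1) and (S2). In local coordinates over $k$, the $j$-th Taylor coefficient $\varphi_j$ of $\varphi$ has the property that $(\lambda^j-df_p)\varphi_j$ is a polynomial over $k$ in the earlier coefficients. The operator $\lambda^j-df_p$ is invertible for $j\geq2$. The same argument applies to $\psi$, and (S3) follows.

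Suppose that (S4) fails. Then $\Lambda$ has a component of dimension one. By injectivity it is the graph of an injective holomorphic function $h:V\to\C^\times$ on a connected open set $V\subset\C^\times$. By Lemma \ref{lem:avoid} this graph is closed in $\C^\times\times\C$, so $h\to\infty$ at every boundary point of $V$ in $\C^\times$. By Rad\'o's theorem, the extension of $1/h$ by zero is holomorphic on $\C^\times$. If $V\neq\C^\times$, then $h$ has a pole $u_0$, and $\psi(s)\to\varphi(u_0)$ as $s\to\infty$. Then $\psi$ extends to $\BP^1$, which is excluded. If $V=\C^\times$, then $h(u)=cu^{\pm1}$. The exponent $-1$ again extends $\psi$ to $\BP^1$, and the exponent $1$ gives $\lambda=\mu$, which is false. This proves (S4).

Recall that $d(f^{-1})=d(f)$, and apply \eqref{growth} to $\gamma=f^{-j}$. For the plane we may take $e=\deg\gamma$. For a projective surface, let $e$ be a fixed large multiple of the norm of $\gamma^*$ on $\RH^{1,1}$. Then the class of $e\omega-\gamma^*\omega$ is K\"ahler, so \eqref{growth} holds with this $e$. Letting $j\to\infty$, we get in both cases
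\[
\varrho(\psi)\leq\frac{\log d(f)}{\log|\mu|^{-1}}<b.
\]

For the plane, $\Gr_F^1\RH_c^*=0$. For a projective surface it is $\RH^{1,0}\oplus\RH^{1,1}\oplus\RH^{1,2}$. An eigenvector $\beta\in\RH^{1,0}$ with eigenvalue $c$ gives the eigenvector $\ri\beta\wedge\bar\beta\in\RH^{1,1}$ with eigenvalue $|c|^2$, and $\RH^{1,2}$ is dual to $\RH^{1,0}$. So all eigenvalues of $f^{\pm1}$ have modulus at most $d(f)<|\mu|^{-b}$. Thus (C3) holds with $\gamma=f^{-1}$.
\end{proof}

The proof of (S3) and (S4) works on any smooth surface. Hence Theorem \ref{main} also applies, in large weight, to area-preserving automorphisms of smooth affine surfaces such as Markoff surfaces.

\subsection{Hecke characters}\label{sec:hecke}

This subsection is not used later. Let $L$ be a number field of unit rank $n\geq1$, let $\mathfrak a$ be a fractional ideal, and let $x\in L$. We consider two cases.
\begin{itemize}
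\item $L$ is totally real, $\Phi$ is the set of its embeddings, and $X=\mathfrak a\otimes\mathbb G_m$.
\item $L$ contains a CM field, $\Phi$ is lifted from a CM type of that field, and $X$ is a model over $\overline\Q$ of the abelian variety $\C^\Phi/\mathfrak a$.
\end{itemize}
Write $\Phi=\{\tau_1,\dots,\tau_{n+1}\}$. In an algebraic eigenbasis of the Lie algebra, $\Exp:\C^{n+1}\to X(\C)$ has kernel $\{(\Omega_i\tau_i(y))_i:y\in\mathfrak a\}$ for certain periods $\Omega_i$. In the first case we may take $\Omega_i=2\pi\ri$.

Let $\Gamma\subset\CO_L^\times$ be a torsion-free subgroup of finite index that fixes $x+\mathfrak a$ and on which $\prod_i\tau_i=1$. Let $q$ be the torsion point defined by $x$. Then $\varphi(u)=\Exp(u,0)$ and $\psi(s)=q+\Exp(0,-s)$ form a saddle datum over a number field, and
\[
\RZ(b,\dots,b)=\prod_i\Omega_i^{-b}\sum_{0\neq y\in\Gamma\backslash(x+\mathfrak a)}\ \prod_i\tau_i(y)^{-b}.
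\]
In the first case $\varrho(\psi)=1$, and the characters in (C3) are the $\tau_i$. In the second case $\varrho(\psi)=2$, and they are the $\tau_i\prod_{j\in J}\bar\tau_j$ for subsets $J$. By Dirichlet's unit theorem the weight is critical for $b\geq2$ and $b\geq3$ respectively. These are exactly the ranges of absolute convergence. For totally real $L$, the sign in \eqref{reciprocity} is the sign of the permutation of $\Phi$ induced by $\sigma$. It accounts for the square root of the discriminant in the classical formula.

\section{The heteroclinic integral}

From now on we fix a saddle datum and a critical weight $(a,b)$. We put $dd^c:=\frac{\ri}{2\pi}\partial\db$.

\subsection{The suspension}

Let $B:=(\C^\times)^n$. By (S2), $\Gamma$ acts on $B$ through $\lambda$ freely and properly, and there is a compact set $B_0$ with $\Gamma B_0=B$. Form the complex manifolds
\[
M:=\Gamma\backslash(B\times\C),\qquad Y:=\Gamma\backslash(B\times X(\C)),\qquad Y^\circ:=\Gamma\backslash(B\times(X(\C)\setminus\{q\})),
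\]
and the holomorphic maps
\[
\Psi:M\to Y,\quad(u,s)\mapsto(u,\psi(s)),\qquad\qquad t:M\to\C,\quad(u,s)\mapsto u^as^b.
\]
The map $t$ is well defined by (C1), and it is proper.

Let $C\subset Y$ be the image of the graph of $\varphi|_B$. It is a compact submanifold of codimension $n+1$, isomorphic to $\Gamma\backslash B$. It lies in $Y^\circ$ by Lemma \ref{lem:avoid}. Its inverse image under $\Psi$ is $\Gamma\backslash\Lambda$, with the multiplicities $m$.

Cover $C$ by finitely many open sets on which it is the zero set of a holomorphic submersion $F_i$ to $\C^{n+1}$. Choose nonnegative smooth functions $\theta_i$ compactly supported in these sets, with positive sum on $C$. Choose a nonnegative smooth function $\theta_0$ vanishing near $C$, such that
\[
r:=\Big(\theta_0+\sum_i\theta_i|F_i|^2\Big)^{1/2}
\]
is positive off $C$. Near a point of $C$ we have $r(y)^2=h_y(F(y))$, where $F$ is one of the $F_i$ and $h_y$ is a positive Hermitian form depending smoothly on $y$. In particular $r$ is comparable near $C$ to the distance from $C$. Since $\varphi$ is an immersion,
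\begin{equation}\label{tube}
\vol\{u\in B':r(u,x)\leq\varepsilon\}\ll\varepsilon^{2n}
\end{equation}
for every compact $B'\subset B$, uniformly for $x$ in a compact subset of $X(\C)$. With the same uniformity,
\begin{equation}\label{integrable}
\int_{B'}w(u,x)\,d\vol(u)\ll1,\qquad\text{where } w:=r^{1-2n}(1+|\log r|).
\end{equation}

\subsection{A Green form}

We use King's formula in the following form; see \cite{An05}. Let $F$ be a holomorphic section of a Hermitian bundle of rank $n+1$ whose zero set has codimension $n+1$, and put $\rho:=\log|F|^2$. Then the forms $\rho(dd^c\rho)^n$ and $(dd^c\rho)^{n+1}$, defined off the zero set, are locally integrable, and
\begin{equation}\label{king}
dd^c\big(\rho(dd^c\rho)^n\big)=[F=0]+(dd^c\rho)^{n+1}
\end{equation}
as currents, with the zero cycle counted with multiplicities. (On a log resolution, the coefficients of the first term are intersection numbers. They are therefore the same as for a constant metric, which is the classical case.)

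\begin{lem}\label{lem:green}
There are compactly supported integrable forms $\eta$, $g$, $\kappa$ on $Y^\circ$, of types $(n+1,n+1)$, $(n,n)$, $(n+1,n)$, with the following properties.
\begin{enumerate}
\item The form $\eta$ is smooth, the forms $g$ and $\kappa$ are smooth off $C$, and $g$ is real.
\item We have $\kappa=O(w)$. At every point off $C$, the form $g$ is the sum of a nonpositive form and a form of norm $O(w)$.
\item As currents on $Y^\circ$ and on $M$ respectively,
\begin{align}
[C]&=\eta+dd^cg+\db\kappa,\label{greenY}\\
\sum_{z\in\Gamma\backslash\Lambda}m(z)[z]&=\Psi^*\eta+dd^c\Psi^*g+\db\Psi^*\kappa.\label{greenM}
\end{align}
\end{enumerate}
\end{lem}

\begin{proof}
Put $\rho:=\log r^2$ and $g:=\theta\rho(dd^c\rho)^n$. Here $\theta\geq0$ equals $1$ near $C$ and is supported in a small neighborhood of $C$ on which $\rho<0$.

Locally $dd^c\rho$ is the pullback of a smooth form on $Y\times\BP^n$ under $y\mapsto(y,[F(y)])$. The differential of $[F]$ is $O(r^{-1})$, and $\BP^n$ has real dimension $2n$. Hence
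\begin{equation}\label{top}
(dd^c\rho)^{n+1}=O(r^{-2n}).
\end{equation}
Now fix $y_0\notin C$ and write
\[
\rho(y)=\log h_{y_0}(F(y))+G(y,[F(y)]).
\]
The function $G$ is smooth, uniformly in $y_0$, and vanishes on $\{y_0\}\times\BP^n$. So at $y_0$ the second term contributes $O(r^{-1})$ to $dd^c\rho$. The first contributes a nonnegative form of size $O(r^{-2})$. Taking the $n$-th power gives the assertion about $g$ in (2).

By \eqref{king} and \eqref{top}, the current $\xi:=[C]-dd^cg$ is a compactly supported $\db$-closed form, smooth off $C$ and of size $O(r^{-2n})$. Let $\Pi$ be a properly supported parametrix of the Dolbeault complex of $Y^\circ$ \cite{AB67}. It is a pseudodifferential operator of order $-1$ such that $S:=1-\db\Pi-\Pi\db$ is smoothing. Put $\eta:=S\xi$ and $\kappa:=\Pi\xi$. Then (1) and \eqref{greenY} hold.

The real dimension of $Y$ is $4n+2$, so the kernel of $\Pi$ is $O(\mathrm{dist}^{-4n-1})$. Integrate first along the $2n$ real directions of $C$. This bounds $\kappa$ by a multiple of the convolution of $|x|^{-2n-1}$ and $|x|^{-2n}$ on $\R^{2n+2}$, which is a multiple of $|x|^{1-2n}$. This completes (2).

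It remains to prove \eqref{greenM}. By (S4), formula \eqref{king} applies to $F\circ\Psi$ and gives $\sum m(z)[z]=dd^c\Psi^*g+\Psi^*\xi$. The form $\Psi^*\kappa$ is locally integrable by \eqref{integrable}. The identity $\Psi^*\xi=\Psi^*\eta+\db\Psi^*\kappa$ holds off $\Gamma\backslash\Lambda$, and we must extend it across a point $z$ of that set.

Work in a small closed polydisc around $z$. Multiply by $\chi_\varepsilon:=\chi((r\circ\Psi)/\varepsilon)$, where $\chi$ vanishes on $[0,1]$ and equals $1$ on $[2,\infty)$. The error term satisfies
\[
\int|\db\chi_\varepsilon\wedge\Psi^*\kappa|\ll\varepsilon^{-2n}\vol\{r\circ\Psi\leq2\varepsilon\}.
\]
For fixed $s$, the slice of $\{r\circ\Psi\leq2\varepsilon\}$ has volume $O(\varepsilon^{2n})$ by \eqref{tube}. Since $z$ is an isolated zero of $r\circ\Psi$, the set of $s$ with nonempty slice shrinks to a point. So the error tends to $0$ with $\varepsilon$.
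\end{proof}

\subsection{The global integral}

\begin{prp}\label{prp:integral}
Let $\varrho(\psi)/b<\alpha<1$. The number of heteroclinic orbits with $|u^as^b|\leq R$, counted with multiplicity, is $O(R^\alpha)$. Moreover
\[
\RZ(a,b)=\int_M t^{-1}\Psi^*\eta,
\]
and both sides converge absolutely.
\end{prp}

\begin{proof}
The map $t$ is proper and $\Psi(\{t=0\})$ is disjoint from $Y^\circ$. So all terms of \eqref{greenM} vanish on $\{|t|\leq\varepsilon_0\}$ for some $\varepsilon_0>0$. For any smooth function $\chi$ of $t\in\C^\times$ that vanishes for large $|t|$, we therefore have
\begin{equation}\label{test}
\sum_z m(z)\chi(z)-\int_M\Psi^*g\wedge dd^c\chi=\int_M\chi\,\Psi^*\eta-\int_M\db\chi\wedge\Psi^*\kappa.
\end{equation}

Put $\nu:=dt/t$ and $M_R:=\{R\leq|t|\leq8R\}$. We claim that for $R\geq\varepsilon_0/8$,
\begin{equation}\label{shell}
\int_{M_R}\Big(|\Psi^*\eta|+|\bar\nu\wedge\Psi^*\kappa|+(\Psi^*g\wedge\ri\nu\wedge\bar\nu)^+\Big)\ll R^\alpha,
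\end{equation}
where the superscript denotes the positive part. Indeed, lift to $B_0\times\C$, where $|s|\asymp R^{1/b}$. A form of top degree contains $ds$ and $d\bar s$ once each. By Lemma \ref{lem:green}(2), the density in \eqref{shell} is thus at most a constant times
\[
w(u,\psi(s))\,\big(\|\psi'(s)\|+|s|^{-1}\big)^2.
\]
It also vanishes unless $\psi(s)$ lies in a fixed compact set. Integrate in $u$ using \eqref{integrable}, and then in $s$ using \eqref{area}. This proves \eqref{shell}.

Choose a smooth convex function $\ell$ on $\R$ that vanishes on $(-\infty,0]$, has $\ell''>0$ on $(0,\log8)$, and is affine on $[\log8,\infty)$. Take $\chi=\ell(\log(8R/|t|))$ in \eqref{test}, with $R\geq1$. Since $\log|t|$ is pluriharmonic,
\[
dd^c\chi=\frac{1}{8\pi}\,\ell''(\log(8R/|t|))\,\ri\nu\wedge\bar\nu,
\]
which is nonnegative and supported in $M_R$. Summing \eqref{shell} over the shells $M_{R/8^j}$ shows that the right side of \eqref{test} is $O(R^\alpha)$. So is the integral of the positive part of $\Psi^*g\wedge dd^c\chi$. What remains on the left is $\sum m(z)\chi(z)$ plus the integral of the negative part. Both are nonnegative, so both are $O(R^\alpha)$. This gives the bound on the number of orbits, and also
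\begin{equation}\label{absolute}
\int_{2R\leq|t|\leq4R}|\Psi^*g\wedge\nu\wedge\bar\nu|\ll R^\alpha.
\end{equation}

Since $\alpha<1$, the sum and the integral in the proposition converge absolutely. Finally take $\chi=t^{-1}\chi_0(|t|/R)$, where $\chi_0$ equals $1$ on $[0,2]$ and vanishes on $[4,\infty)$. The terms of \eqref{test} involving $dd^c\chi$ and $\db\chi$ are $O(R^{\alpha-1})$, by \eqref{absolute} and \eqref{shell}. Let $R\to\infty$.
\end{proof}

\section{The Eisenstein class}

We construct an algebraic cohomology class on the complement of $q$, and represent it by a current on the stable curve. We write $\RH^*_\Gamma$ for equivariant sheaf cohomology. Every sign written $\pm$ depends only on $n$ and on sign conventions.

\subsection{Logarithmic forms}

A \emph{good compactification} of $X$ is a smooth projective compactification $\overline X$ over $k$ whose boundary $D$ is a simple normal crossings divisor. The action of $\Gamma$ need not extend to any one of them. However, they form a cofiltered system that is permuted by $\Gamma$. So $\Gamma$ acts on
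\[
\FX:=\varprojlim\overline X\qquad\text{and}\qquad\FX(\C):=\varprojlim\overline X(\C),
\]
with the Zariski and the complex topology respectively. These spaces contain $X$ and $X(\C)$ as open subsets. If $X$ is projective, then $\FX=X$.

Let $\CF$ be the direct limit of the inverse images on $\FX$ of the sheaves $\Omega^n_{\overline X}(\log D)$. We let $\Gamma$ act on $\CF$ by
\begin{equation}\label{twist}
\gamma\cdot\omega:=\mu(\gamma)^{-b}(\gamma^{-1})^*\omega.
\end{equation}

\begin{lem}\label{lem:vanishing}
We have $\RH^*_\Gamma(\FX,\CF)=0$. The boundary map
\[
\RH^n_\Gamma(\FX\setminus\{q\},\CF)\longrightarrow\RH^{n+1}_{\{q\}}(X,\CF)^\Gamma
\]
is an isomorphism.
\end{lem}

\begin{proof}
By \cite[Section 3.2]{De71} and duality,
\begin{equation}\label{hodge}
\begin{aligned}
\RH^j(\overline X,\Omega^n(\log D))\otimes_k\C&=\Gr_F^n\RH^{n+j}(X(\C),\C),\\
\RH^j(\overline X,\Omega^1(\log D)(-D))\otimes_k\C&=\Gr_F^1\RH_c^{1+j}(X(\C),\C),
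\end{aligned}
\end{equation}
compatibly with change of $\overline X$. Cohomology commutes with cofiltered limits of noetherian schemes, so the first line computes $\RH^j(\FX,\CF)$. Poincar\'e duality makes $(\gamma^{-1})^*$ on $\Gr^n_F\RH^*$ the transpose of $\gamma^*$ on $\Gr^1_F\RH^*_c$.

For $\gamma$ as in (C3), it follows that $\gamma-1$ acts invertibly on $\RH^*(\FX,\CF)$. Since $\Gamma$ is abelian, this module has no group cohomology. The Hochschild--Serre spectral sequence gives the first assertion. The second follows from the localization sequence, because the local cohomology at $q$ of a vector bundle is concentrated in degree $n+1$.
\end{proof}

The Grothendieck residue identifies $\RH^{n+1}_{\{q\}}(X,\Omega^n)$ with the continuous dual of $\Omega^1_{X,q}$. By (S3), the functional
\[
\delta(\beta):=\Res_{s=0}s^{-b}\psi^*\beta
\]
is defined over $k$. It satisfies $\delta(\gamma^*\beta)=\mu(\gamma)^b\delta(\beta)$, so it is invariant under \eqref{twist}. Define the \emph{Eisenstein class}
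\[
\Eis\in\RH^n_\Gamma(\FX\setminus\{q\},\CF)
\]
to be the unique class with boundary $\delta$.

\subsection{The algebraic symbol}

Put $\CR_k:=k[[u_1,\dots,u_n]][(u_1\cdots u_n)^{-1}]$ and $du:=du_1\wedge\dots\wedge du_n$. Since $\varphi$ is an immersion, its Taylor series defines an equivariant morphism $\Spec\CR_k\to X\setminus\{q\}$. By (C1), the map $\omega\mapsto u^{-a}\varphi^*\omega$ intertwines \eqref{twist} with the natural action on $\CR_k\,du$. Let $\Res$ denote the coefficient of $du/(u_1\cdots u_n)$, which is a $\Gamma$-invariant functional. As $\Spec\CR_k$ is affine, we obtain maps
\[
\RH^n_\Gamma(\FX\setminus\{q\},\CF)\xrightarrow{u^{-a}\varphi^*}\RH^n(\Gamma,\CR_k\,du)\xrightarrow{\Res}\RH^n(\Gamma,k).
\]
Let $\CP\in\RH^n(\Gamma,k)$ be the image of $\Eis$. Its definition uses only the action on $X$ and the Taylor series of $\varphi$ and $\psi$. It therefore commutes with isomorphisms of the base field.

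Let $[\Gamma]\in\RH_n(\Gamma,\Z)$ be the class $\gamma_1\wedge\dots\wedge\gamma_n$ of a basis with $\det[\log|\lambda_i(\gamma_j)|]>0$. This class does depend on the embedding of $k$ in $\C$.

Using the analytic map $\varphi|_B$ in place of its Taylor series, we obtain a class
\[
u^{-a}\varphi^*\Eis\in\RH^n_\Gamma(B,\Omega^n)=\RH^n(C,\Omega^n).
\]

\begin{lem}\label{lem:symbol}
We have $\displaystyle\int_Cu^{-a}\varphi^*\Eis=\pm(2\pi\ri)^n\langle\CP,[\Gamma]\rangle$.
\end{lem}

\begin{proof}
Since $B$ is Stein, $\RH^n(C,\Omega^n)=\RH^n(\Gamma,\Omega^n(B))$. Laurent expansion defines $\Res$ on $\Omega^n(B)$. We first show that
\begin{equation}\label{intres}
\int_C=\pm(2\pi\ri)^n\langle\Res(\,\cdot\,),[\Gamma]\rangle
\end{equation}
on this one-dimensional space. Consider the product of $du/(u_1\cdots u_n)$ with the class in $\RH^n(\Gamma,\C)$ dual to $[\Gamma]$. The latter is represented by the pullback under $\log|u|$ of the volume form of mass one on $\R^n/\log|\lambda|(\Gamma)$. The integral of the product is $\pm(2\pi\ri)^n$, which proves \eqref{intres}.

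It remains to compare the analytic and formal residues. Let $\CR:=\CO(\C^n)[(u_1\cdots u_n)^{-1}]$. In a projective embedding of some $\overline X$, the map $\varphi$ is given by entire functions without common zero. By Cartan's Theorem B, finitely many entire functions generate all global sections of the ideal sheaf that they generate. Apply this to the coordinates of $\varphi$, and to the pullbacks of the equations of $D$ and of $q$. The first two ideals are the unit ideal. The third contains $u_1$, by Lemma \ref{lem:avoid} and because $\varphi$ is an immersion. Thus $\varphi$ defines a morphism $\Spec\CR\to X\setminus\{q\}$. It is equivariant, as one checks on Taylor series.

The pullback of $\Eis$ to $\RH^n(\Gamma,\CR\,du)$ maps both to the analytic class and to the formal class with coefficients in $\CR_\C\,du$. The two residue maps agree on $\CR\,du$, so the analytic class has residue $\CP$.
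\end{proof}

\subsection{The stable current}

Let $\CA^j$ be the direct limit of the inverse images on $\FX(\C)$ of the sheaves of smooth $(0,j)$-forms with values in $\Omega^1_{\overline X}(\log D)(-D)$. These sheaves admit partitions of unity. Hence
\[
\CK^j(V):=\Hom_\C(\RH^0_c(V,\CA^{n+1-j}),\C)
\]
defines a complex $\CK$ of flabby sheaves. No continuity is imposed on the functionals. Over $X(\C)$, the sheaf $\CK^j$ contains the currents of type $(n,j)$. We give $\CK$ the differential that extends $\db$, and the action \eqref{twist}.

The wedge product of a section of $\Omega^n(\log D)$ with a section of $\Omega^1(\log D)(-D)$ has no poles. So integration defines an equivariant map from the inverse image of $\CF$ to $\CK$. We keep the name $\Eis$ for the image of the Eisenstein class in $\RH^n_\Gamma(\FX(\C)\setminus\{q\},\CK)$.

Since $\FX(\C)$ is compact, a global section $\beta$ of $\CA^1$ comes from a single $\overline X(\C)$. It is a smooth $(1,1)$-form there, because $\Omega^1(\log D)(-D)\subset\Omega^1$. Put
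\[
\CT(\beta):=\lim_{\varepsilon\to0}\int_{|s|\geq\varepsilon}s^{-b}\psi^*\beta.
\]
The limit at $0$ exists by Taylor expansion. The integral converges at infinity by (C2) and \eqref{area}. A change of variable gives $\CT(\gamma^*\beta)=\mu(\gamma)^b\CT(\beta)$. Thus $\CT$ is a $\Gamma$-invariant global section of $\CK^n$.

\begin{prp}\label{prp:current}
The section $\CT$ is closed off $q$, and
\[
[\CT]=\pm(2\pi\ri)^{-n}\,\Eis\qquad\text{in }\RH^n_\Gamma(\FX(\C)\setminus\{q\},\CK).
\]
\end{prp}

\begin{proof}
Let $\beta$ be a global section of $\CA^0$, and apply Stokes' theorem with a cutoff at $|s|\asymp R$. By the Cauchy--Schwarz inequality, the error from the cutoff is
\[
O\Big(R^{-b}\Big(\int_{|s|\leq2R}\psi^*\omega\Big)^{1/2}\Big),
\]
which tends to $0$. Hence
\[
\CT(\db\beta)=-\lim_{\varepsilon\to0}\oint_{|s|=\varepsilon}s^{-b}\psi^*\beta.
\]
This depends only on the germ of $\beta$ at $q$, and equals $-2\pi\ri\,\delta(\beta)$ if the germ is holomorphic. In particular $\CT$ is closed off $q$.

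By the second line of \eqref{hodge}, $\RH^*(\FX(\C),\CK)$ is dual to $\Gr_F^1\RH^*_c(X(\C),\C)$. As in Lemma \ref{lem:vanishing}, condition (C3) gives $\RH^*_\Gamma(\FX(\C),\CK)=0$. The sections of $\CK$ supported at $q$ form the dual of the stalk complex $\CA^\bullet_q$. By the Dolbeault lemma, their cohomology is $\Hom_\C(\Omega^{1,\mathrm{an}}_q,\C)$, placed in degree $n+1$. So the boundary map
\[
\RH^n_\Gamma(\FX(\C)\setminus\{q\},\CK)\longrightarrow\Hom_\C(\Omega^{1,\mathrm{an}}_q,\C)
\]
is injective. We have just seen that it sends $[\CT]$ to $\pm2\pi\ri\,\delta$.

Under the Dolbeault isomorphism, the Grothendieck residue in dimension $n+1$ is $\pm(2\pi\ri)^{-n-1}$ times integration \cite[Chapter 5, Section 1]{GH78}. So the boundary map sends $\Eis$ to $\pm(2\pi\ri)^{n+1}\delta$. The proposition follows.
\end{proof}

\section{Eisenstein classes and heteroclinic zeta values}

\subsection{Proof of the main theorem}

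The class $\CP$ lies in $\RH^n(\Gamma,k)$, and its formation commutes with $\sigma$. Passing to the conjugate datum multiplies $[\Gamma]$ by the sign in \eqref{reciprocity}. Theorem \ref{main} therefore follows from Proposition \ref{prp:integral} and the next identity.

\begin{thm}\label{main'}
We have $\RZ(a,b)=\pm\langle\CP,[\Gamma]\rangle$, with a sign that depends only on $n$.
\end{thm}

\begin{proof}
Put $U:=X(\C)\setminus\{q\}$, and let $\mathrm{pr}:B\times U\to U$ be the projection. On $B\times U$ and on $Y^\circ$, let $\CK'$ be the complex of all linear functionals on compactly supported smooth forms of type $(n+1,\bullet)$. We grade it so that $\CK'^j$ contains the currents of type $(n,j)$.

The transpose of integration along the fibers of $\mathrm{pr}$, multiplied by $u^{-a}$, is an equivariant map $\mathrm{pr}^{-1}\CK\to\CK'$. It extends the map $\omega\mapsto u^{-a}\mathrm{pr}^*\omega$ on holomorphic $n$-forms. The action on $B\times U$ is free and proper, so equivariant cohomology there is the cohomology of $Y^\circ$. We obtain a linear form
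\[
I:\RH^n_\Gamma(U,\CK)\longrightarrow\RH^n(Y^\circ,\CK')\longrightarrow\C,
\]
where the second arrow is evaluation on the compactly supported $\db$-closed form $\eta$.

We evaluate $I$ on both sides of Proposition \ref{prp:current}. By Fubini's theorem and Proposition \ref{prp:integral},
\[
I([\CT])=\int_Mu^{-a}s^{-b}\,\Psi^*\eta=\RZ(a,b).
\]
The image of $\Eis$ comes from $\RH^n(Y^\circ,\Omega^n)$, so it is represented by a smooth $\db$-closed $(n,n)$-form $e$. By \eqref{greenY}, the current $[C]-\eta$ is $\db$ of a current with compact support in $Y^\circ$. The restriction of $e$ to $C$ represents $u^{-a}\varphi^*\Eis$. Lemma \ref{lem:symbol} now gives
\[
I(\Eis)=\int_{Y^\circ}e\wedge\eta=\int_Ce=\pm(2\pi\ri)^n\langle\CP,[\Gamma]\rangle.
\]
The powers of $2\pi\ri$ cancel by Proposition \ref{prp:current}.
\end{proof}

\subsection{H\'enon maps}

We now prove Theorem \ref{henon}. Take $k=\C$, and let $x_0,x_1$ be the coordinates on $X=\BA^2$. Put $x_2:=P(x_1)-x_0$, so that $f(x_0,x_1)=(x_1,x_2)$ and $d(f)=\deg P$. The origin is a saddle, with
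\[
\varphi(u)=(A(u),A(\lambda u)),\qquad\psi(s)=(A(s),A(s/\lambda)).
\]
The weight $(j,j)$ is critical by Section 2.2. We construct $\Eis$ as an equivariant $\CF$-torsor.

For $i=0,1,2$, put $w_i:=x_i-A(\lambda^{-i}s)$, and let $V_i\subset\FX$ be the open set on which $1/x_i$ is regular. Then $V_{i+1}=f^{-1}(V_i)$. By inspection on $\BP^2$ we have $V_0\cup V_1=\FX\setminus\{q\}$, and hence also $V_1\cup V_2=\FX\setminus\{q\}$. For $i=0,1$, let $\omega_i$ be the coefficient of $s^{j-1}$ in
\[
\frac{\partial_sw_i\;dw_{i+1}-\partial_sw_{i+1}\;dw_i}{w_iw_{i+1}},
\]
where $d$ is the differential on $X$. It is a combination of $dx_i/x_i$ and $dx_{i+1}/x_{i+1}$ whose coefficients are polynomials in $1/x_i$ and $1/x_{i+1}$. So $\omega_i\in\CF(V_i\cap V_{i+1})$. Also $f^*\omega_0=\lambda^j\omega_1$, which says that $f^{-1}\cdot\omega_0=\omega_1$ for the action \eqref{twist}.

We claim that $\omega_0+\omega_1\in\CF(V_0\cap V_2)$. Only points outside $V_1$ need checking. The function $x_1$ is regular at such a point, because it extends to a morphism $\overline X\to\BP^1$ for some $\overline X$. Let $\CO$ be the local ring at the image of the point in a compactification where $x_1$, $1/x_0$ and $1/x_2$ are regular. Then $w_0^{-1}$ and $w_2^{-1}$ lie in $\CO[[s]]$, and
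\[
w_0+w_2=P(x_1)-P(A(s/\lambda))\in w_1\CO[[s]].
\]
Hence $v:=-w_0/w_2$ is a unit of the form $1+cw_1$ with $c\in\CO[[s]]$. The form $\omega_0+\omega_1$ is the coefficient of $s^{j-1}$ in
\[
\frac{\partial_sv\;dw_1-\partial_sw_1\;dv}{vw_1}=\frac{\partial_sc\;dw_1-\partial_sw_1\;dc}{v}.
\]
This is regular, which proves the claim.

So there is an $\CF$-torsor on $\FX\setminus\{q\}$ with sections $e_i$ over $V_i$ such that $e_{i+1}-e_i=\omega_i$. The rule $f^{-1}\cdot e_i=e_{i+1}$ makes it $\Gamma$-equivariant. For $\beta=\beta_0dx_0+\beta_1dx_1$, the form $\omega_0\wedge\beta$ is the coefficient of $s^{j-1}$ in
\[
\big(A'(s)\beta_0+\lambda^{-1}A'(s/\lambda)\beta_1\big)\frac{dx_0\wedge dx_1}{w_0w_1}.
\]
By Cauchy's formula its residue at $q$ is $\delta(\beta)$. Lemma \ref{lem:vanishing} shows that the class of the torsor is $\pm\Eis$.

Trivialize the pullback of the torsor to $\Spec\C((u))$ by $e_0$. The resulting cocycle takes the value $u^{-j}\varphi^*\omega_0$ at $f^{-1}$. By Theorem \ref{main'},
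\begin{equation}\label{uptosign}
\RZ(j,j)=\epsilon\cdot\Res_{u=0}u^{-j}\varphi^*\omega_0,
\end{equation}
where $\epsilon=\pm1$ is independent of $P$, $\lambda$ and $j$. This residue is the coefficient of $(us)^{j-1}$ in \eqref{kernel}.

Now take $j=1$ and $P(x)=\tau x+x^2$, where $\tau:=\lambda+\lambda^{-1}$. Then $A(u)=u+A_2u^2+A_3u^3+\cdots$ with
\[
A_2=\frac{\lambda^2}{(\lambda-1)(\lambda^3-1)},\qquad A_3=\frac{2\lambda^3A_2}{(\lambda^2-1)(\lambda^4-1)},
\]
and the residue in \eqref{uptosign} is
\[
(\lambda+1)(\lambda-\lambda^{-2})A_2^2-2(\lambda^2-\lambda^{-2})A_3=\frac{\lambda^2}{(\lambda+1)(\lambda^3-1)}.
\]

It remains to see that $\epsilon=1$. Let $\lambda>12$ be real, and let $(x_i)$ solve \eqref{recurrence}. At an index where $|x_i|$ is largest we get $|x_i|\leq\tau+2$. Hence $|x_i||x_i+\tau|\leq2(\tau+2)$ for all $i$. So each $x_i$ is within $5$ of $0$ or of $-\tau$, and $|2\operatorname{Re}x_i+\tau|>2$. Taking imaginary parts in \eqref{recurrence} gives
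\[
(2\operatorname{Re}x_i+\tau)\operatorname{Im}x_i=\operatorname{Im}x_{i-1}+\operatorname{Im}x_{i+1}.
\]
At an index where $|\operatorname{Im}x_i|$ is largest, this forces $\operatorname{Im}x_i=0$. So the solution is real. A positive maximum would satisfy $x_i(x_i+\tau)\leq2x_i$, which is impossible. Thus $x_i\leq0$ for all $i$, and $u,s<0$ on every homoclinic orbit. It follows that $\RZ(1,1)\geq0$, so $\epsilon=1$. This proves Theorem \ref{henon}, including \eqref{quadratic}. \qed

\begin{thebibliography}{BHYY23}

\bibitem[An05]{An05} M. Andersson, \emph{Residues of holomorphic sections and Lelong currents}, Ark. Mat. 43 (2005), 201--219.

\bibitem[AB67]{AB67} M. F. Atiyah and R. Bott, \emph{A Lefschetz fixed point formula for elliptic complexes: I}, Ann. of Math. 86 (1967), 374--407.

\bibitem[BHYY23]{BHYY23} K. Bannai, K. Hagihara, K. Yamada and S. Yamamoto, \emph{Canonical equivariant cohomology classes generating zeta values of totally real fields}, Trans. Amer. Math. Soc. Ser. B 10 (2023), 613--635.

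\bibitem[BLS93]{BLS93} E. Bedford, M. Lyubich and J. Smillie, \emph{Polynomial diffeomorphisms of $\C^2$. IV: The measure of maximal entropy and laminar currents}, Invent. Math. 112 (1993), 77--125.

\bibitem[Bl86]{Bl86} D. Blasius, \emph{On the critical values of Hecke L-series}, Ann. of Math. 124 (1986), 23--63.

\bibitem[BC65]{BC65} R. Bott and S. S. Chern, \emph{Hermitian vector bundles and the equidistribution of the zeroes of their holomorphic sections}, Acta Math. 114 (1965), 71--112.

\bibitem[CS72]{CS72} M. Cornalba and B. Shiffman, \emph{A counterexample to the ``transcendental B\'ezout problem''}, Ann. of Math. 96 (1972), 402--406.

\bibitem[CHRV98]{CHRV98} P. Cvitanovi\'c, K. Hansen, J. Rolf and G. Vattay, \emph{Beyond the periodic orbit theory}, Nonlinearity 11 (1998), 1209--1232.

\bibitem[DR24]{DR24} N. V. Dang and G. Rivi\`ere, \emph{Poincar\'e series and linking of Legendrian knots}, Duke Math. J. 173 (2024); arXiv:2005.13235.

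\bibitem[De71]{De71} P. Deligne, \emph{Th\'eorie de Hodge, II}, Publ. Math. IH\'ES 40 (1971), 5--57.

\bibitem[De79]{De79} P. Deligne, \emph{Valeurs de fonctions L et p\'eriodes d'int\'egrales}, Proc. Sympos. Pure Math. 33, Part 2 (1979), 313--346.

\bibitem[DGV08]{DGV08} G. Derfel, P. J. Grabner and F. Vogl, \emph{The zeta function of the Laplacian on certain fractals}, Trans. Amer. Math. Soc. 360 (2008), 881--897.

\bibitem[GH78]{GH78} P. Griffiths and J. Harris, \emph{Principles of Algebraic Geometry}, Wiley, 1978.

\bibitem[HS85]{HS85} G. Harder and N. Schappacher, \emph{Special values of Hecke L-functions and abelian integrals}, Lecture Notes in Math. 1111, Springer, 1985, 17--49.

\bibitem[JLS25]{JLS25} Y. Jin, D. Liu and B. Sun, \emph{On Deligne's conjecture for Hecke characters}, arXiv preprint, 2025.

\bibitem[KS25]{KS25} G. Kings and J. Sprang, \emph{Eisenstein--Kronecker classes, integrality of critical values of Hecke L-functions and $p$-adic interpolation}, Ann. of Math. 202 (2025); arXiv:1912.03657.

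\bibitem[Kl62]{Kl62} H. Klingen, \emph{\"Uber die Werte der Dedekindschen Zetafunktion}, Math. Ann. 145 (1962), 265--272.

\bibitem[Ku24]{Ku24} H.-U. Kufner, \emph{Deligne's conjecture on the critical values of Hecke L-functions}, arXiv preprint, 2024.

\bibitem[Si37]{Si37} C. L. Siegel, \emph{\"Uber die analytische Theorie der quadratischen Formen III}, Ann. of Math. 38 (1937), 212--291.

\end{thebibliography}

\end{document}
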